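\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\Aut}{Aut}

\title{Sparse polynomials over local fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial $f$ in one variable with $k$ terms and degree $D$ is
described by its coefficients and about $k\log D$ further bits. For
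$k\geq 4$, counting its roots in a local field in polynomial time has
been an open problem, the main obstacle being that two roots may share
exponentially many digits. We solve this problem over $\F_q((t))$, for
every fixed $k$ and arbitrary coefficients in $\F_q[t]$, when the
characteristic divides no difference of two exponents, and also when it
exceeds the degrees of the coefficients. The algorithm is deterministic.
Under the same hypotheses we compute Igusa's local zeta function of $f$
in polynomial time. For the remaining inputs, the running time is
polynomial in one more parameter, which measures how close $p$ roots of
$f$ can be, $p$ being the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F_q$ be a finite field of characteristic $p$, and put
$K=\F_q((t))$ and $\OK=\F_q[[t]]$. We fix an algebraic closure $\Kb$ of
$K$, with valuation $v$ normalized by $v(t)=1$, and set $|y|=q^{-v(y)}$.
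If $y\in\Kb$ satisfies $v(y-\alpha t^N)>N$ for some
$\alpha\in\F_q^\times$ and $N\in\Z$, we say that $y$ has a
\emph{rational leading term} and write $\lt y=\alpha t^N$. We also regard
$\lt 0=0$ as a rational leading term. Thus every element of $K$ has one.
A leading term is stored as the pair $(\alpha,N)$, with $N$ in binary.
We consider polynomials
\begin{equation}\label{eq:f}
 f(t,x)=\sum_{i=1}^{k}c_i(t)\,x^{a_i},\qquad
 0\leq a_1<\dots<a_k\leq D,\qquad
 c_i\in\F_q[t]\smallsetminus\{0\},\quad \deg c_i\leq h,
\end{equation}
where $h\geq1$. Unless we say otherwise, roots and derivatives refer to
the variable $x$. The $c_i$ are given by their lists of coefficients,
just as an integer is given by its digits, and the $a_i$ are written in
binary. With $\ell=\log_2(D+2)$, the input has length
$O(k(h\log q+\ell))$.

A central question on sparse polynomials is whether, for a fixed local
field and a fixed number $k$ of terms, the roots can be counted in time
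polynomial in the length of the input; see \cite{RY}, \cite{AIRR},
\cite{RZ1}. The answer to be computed is small. In our setting, Poonen
\cite{P} proved that $f$ has at most $q^{k-1}$ roots in $K^\times$.
The general factorization algorithms, however, take time polynomial in
$D$, which is exponential in $\ell$.

Over a number field, Lenstra \cite{L} found all the roots in polynomial
time. His argument rests on heights and does not apply to completions.
Over $\R$, Rojas and Ye \cite{RY} studied trinomials, and Sagraloff
\cite{S} isolated the roots for every $k$ with polynomially many
arithmetic operations, on numbers that may have exponentially many
digits. Over a fixed $\Q_p$, Avenda\~no, Ibrahim, Rojas and Rusek
\cite{AIRR} placed root detection for trinomials in NP, and Rojas and
Zhu \cite{RZ1}, \cite{RZ2} solved trinomials in polynomial time. Rojas
and Zhu also showed that for $k=4$ the number of digits needed to
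separate two roots can grow linearly with $D$. So from four terms on, no
method that separates the roots by their expansions can be polynomial. To
our knowledge, no polynomial time algorithm allowing arbitrary
coefficients was known for $k\geq4$ over any local field.

Exponentially close roots occur over $K$ as well (examples \ref{ex:1}
and \ref{ex:2}). We show that they do no harm as long as they come in
groups of fewer than $p$.

\begin{definition}\label{def:w}
The \emph{wild depth} $w(f)$ is the least integer $m\geq0$ such that,
for every $a\in K^\times$, the disc
$\{x\in\Kb \mid v(x-a)>v(a)+m\}$ contains fewer than $p$ roots of $f$
outside $\F_q$, counted with multiplicity. If there is no such $m$, we
put $w(f)=\infty$.
\end{definition}

Our main result is the following. All running times count bit
operations, and all implied constants are absolute.

\begin{thmA}
\textup{(i)} There is a deterministic algorithm which, given $f$ as in
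\eqref{eq:f} with $w(f)<\infty$, finds the number of distinct roots of
$f$ in $K$ in time
\begin{equation}\label{eq:time}
 \bigl(q\,\ell\,(h+w(f))\bigr)^{O(k)}.
\end{equation}
Given any second polynomial $g$ with the same bounds $k,h,D$, it also
lists, within this time, the leading terms $\lt g(t,\xi)$ for all the
roots $\xi\in K$ of $f$. The value of $w(f)$ need not be known in
advance.

\textup{(ii)} If $p$ divides none of the differences $a_j-a_i$, $i<j$,
or if $p>h$, then $w(f)\leq1$. In these cases the running time is
$(q\,\ell\,h)^{O(k)}$.
\end{thmA}

The first hypothesis in (ii) puts no condition on the coefficients, and
for a given set of exponents it excludes at most $k^2\ell$
characteristics. Theorem A does not settle the question for the inputs
of large wild depth, which do exist (example \ref{ex:3}). Nor does it
apply to $\R$ or $\Q_p$, because the proof treats $t$ as a variable.

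Our second result concerns Igusa's local zeta function
\[
 Z(s,f)=\int_{\OK}|f(t,x)|^s\,|dx|,\qquad \operatorname{Re}(s)>0,
\]
where $\OK$ has Haar measure $1$. For one-variable polynomials over
$\Q_p$, Dwivedi and Saxena \cite{DS} computed this function in time
polynomial in the degree. Our bound is polynomial in the logarithm of the
degree.

\begin{thmB}
There is a deterministic algorithm which, given $f$ as in \eqref{eq:f}
with $w(f)<\infty$, writes $Z(s,f)$ in time \eqref{eq:time} as a sum of
terms of the forms
\[
 n_0\,q^{-n_1-n_2s}\qquad\text{and}\qquad
 \frac{n_0\,q^{-n_1-n_2s}}{1-q^{-1-n_3s}},
\]
with integers $n_0,n_1,n_2,n_3$ given in binary.
\end{thmB}

The proofs have three steps. First we iterate the dilatations of Igusa's
stationary phase formula \cite{I}, arranged in generations of descendants
as in \cite[\S2]{Z}. We stop when all multiplicities are below $p$,
without waiting for the reductions to become smooth. Next we identify a
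root by the leading terms of the derivatives of $f$ at it. This is a
valued form of Thom's lemma \cite{CR}. Such a use of derivatives goes
back to Cohen \cite{C}; see also \cite{F} and \cite{KLP}. The last step
is the new one: we compute these leading terms without computing the
root. On the curve $f(t,x)=0$ we give $x$ a fixed simple value and solve
for $t$ instead. The equation then has degree at most $h$, and
eliminating its unknown leaves sparse polynomials with coefficients in
$\F_q$, whose orders of vanishing are easy to find. In the elimination we
treat the monomials $x^{a_i}$ as independent variables, as is done in
\cite{FGS}.

Section 2 collects the facts on roots and derivatives in a disc. In
section 3 we carry out the dilatations and prove part (ii) of theorem A.
Part (i) is proved in section 4, and theorem B in section 5. Section 6
gives a consequence for congruences, and section 7 contains examples.

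\section{Roots and derivatives in a disc}

For $a\in\Kb$ and $\rho\in\Kb^\times$, the subsets of $\Kb$ defined by
$v(x-a)\geq v(\rho)$ and by $v(x-a)>v(\rho)$ are called a \emph{closed}
and an \emph{open disc}. Roots in a disc are counted with multiplicity.
A polynomial over $\Kb$ is \emph{primitive} if the least valuation of its
coefficients is $0$, and a bar denotes reduction to $\overline{\F}_q$.
For a nonzero $g\in\Kb[x]$ we write
\begin{equation}\label{eq:dil}
 g(a+\rho X)=\lambda\,G(X),\qquad \lambda\in\Kb^\times,\quad
 G\text{ primitive}.
\end{equation}
Factoring $g$ into linear factors shows that $\deg\overline G$ is the
number of roots of $g$ in the closed disc. It also shows that, for
$v(b)\geq0$, the order of $\overline G$ at $\overline b$ is the number of
roots with $v(x-a-\rho b)>v(\rho)$.

\begin{lemma}\label{lem:disc}
Let $B$ be an open or closed disc containing exactly $n$ roots of a
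nonzero $g\in\Kb[x]$, and let $x,x'\in B$.

\textup{(i)} If $1\leq n<p$, then $g'\neq0$ and $B$ contains exactly
$n-1$ roots of $g'$.

\textup{(ii)} If $n=0$, then $v(g(x)-g(x'))>v(g(x))$.

\textup{(iii)} If $n=1$, $x\neq x'$, and $B$ is the smallest closed disc
containing $x$ and $x'$, then
\[
 v(g(x)-g(x'))=\min\{v(g(x)),v(g(x'))\}=v(g'(x))+v(x-x')<\infty .
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:dil}, which gives $\rho g'(a+\rho X)=\lambda G'(X)$. If
$B$ is closed, $n$ is the degree of $\overline G$. If $B$ is open, $n$ is
the order of $\overline G$ at $0$. When $p\nmid n$, differentiation
lowers this number by exactly one, which proves (i). When $n=0$, the
function $g/\lambda$ has constant nonzero residue on $B$, which proves
(ii). In (iii), $\overline G$ has degree one, and $(x-a)/\rho$ and
$(x'-a)/\rho$ have distinct residues. The values of $\overline G$ at
these residues are distinct, so they are not both zero. Moreover
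$\overline{G}{}'$ is a nonzero constant. Hence each of the three
quantities equals $v(\lambda)$.
\end{proof}

The group $\Aut(\Kb/K)$ preserves $v$. We shall use the following remark
twice.

\begin{lemma}\label{lem:fixed}
Let $\xi$ be a root of multiplicity less than $p$ of a nonzero
$g\in K[x]$. If $\xi$ is fixed by $\Aut(\Kb/K)$, then $\xi\in K$. In
particular, if a disc with center in $K$ contains exactly one root of
$g$, this root lies in $K$.
\end{lemma}

\begin{proof}
The minimal polynomial of $\xi$ over $K$ has the form $(x-\xi)^{p^e}$.
It divides $g$, so $e=0$.
\end{proof}

We call $B=\{x\in\Kb\mid v(x-a)>m\}$, with $a\in K$ and $m\in\Z$, a
\emph{tame disc} for $f$ if $0\notin B$ and the number $\mu$ of roots of
$f$ in $B$ satisfies $1\leq\mu<p$. By lemma \ref{lem:disc} (i), the
derivative $f^{(j)}$ then has exactly $\mu-j$ roots in $B$, for
$0\leq j\leq\mu$. We put
\[
 \Sigma(B)=\{\xi\in B\mid f^{(j)}(\xi)=0\text{ for some }0\leq j<\mu\}.
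\]

\begin{proposition}\label{prop:thom}
Let $B$ be a tame disc for $f$, containing $\mu$ roots.

\textup{(i)} $\mu\leq k-1$.

\textup{(ii)} A point $\xi\in\Sigma(B)$ lies in $K$ if and only if
$f(\xi),f'(\xi),\dots,f^{(\mu)}(\xi)$ all have rational leading terms.

\textup{(iii)} Let $\xi\neq\xi'$ be points of $\Sigma(B)\cap K$. Then
$\lt f^{(j)}(\xi)\neq\lt f^{(j)}(\xi')$ for some $j\leq\mu$. The largest
such $j$ is less than $\mu$ and satisfies
\begin{equation}\label{eq:dist}
 v(\xi-\xi')=\min\{v(f^{(j)}(\xi)),v(f^{(j)}(\xi'))\}-v(f^{(j+1)}(\xi)).
\end{equation}
\end{proposition}

\begin{proof}
(i) The polynomials $x^jf^{(j)}$, $0\leq j\leq\mu$, lie in the
$\F_p$-span of the $k$ terms of $f$. So it suffices to show that they are
linearly independent. Apply \eqref{eq:dil} with $\rho=t^m$ to
$x^jf^{(j)}$, obtaining $\lambda_jG_j$. Since $0\notin B$, the order of
$\overline{G_j}$ at $0$ is $\mu-j$. In a nontrivial linear relation over
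$\F_p$, the terms with least $v(\lambda_j)$ would give a nontrivial
relation among the $\overline{G_j}$. This is impossible, because their
orders at $0$ are distinct.

For the other two parts, take distinct points $\xi,\xi'\in\Sigma(B)$,
not necessarily in $K$. Let $B'\subset B$ be the smallest closed disc
containing them. Let $j\leq\mu$ be the largest index for which $f^{(j)}$
has a root in $B'$. It exists because $\xi\in\Sigma(B)$, and $j<\mu$.
As $f^{(j)}$ has fewer than $p$ roots in $B'$ and $f^{(j+1)}$ has none,
lemma \ref{lem:disc} (i) shows that $f^{(j)}$ has exactly one. By lemma
\ref{lem:disc} (iii), formula \eqref{eq:dist} holds for this $j$, and
$f^{(j)}(\xi)$ and $f^{(j)}(\xi')$ cannot have the same rational leading
term.

If $\xi,\xi'\in K$, then lemma \ref{lem:disc} (ii) gives
$\lt f^{(i)}(\xi)=\lt f^{(i)}(\xi')$ for $j<i\leq\mu$. This proves (iii).

The condition in (ii) is clearly necessary. Suppose that it holds, and
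let $\sigma\in\Aut(\Kb/K)$. Then $\sigma\xi\in\Sigma(B)$, and each
$f^{(j)}$ with $j\leq\mu$ has the same rational leading term at
$\sigma\xi$ as at $\xi$. By what we have just seen, $\sigma\xi=\xi$.
Since $\xi$ is a root of some $f^{(j)}$ of multiplicity at most $\mu<p$,
lemma \ref{lem:fixed} gives $\xi\in K$.
\end{proof}

\section{Dilatations of a sparse polynomial}

In characteristic $p$, a polynomial with few terms can vanish to a very
high order, as $x^{p^e}-1$ does at $1$. We first check that such orders
can be computed. The proof uses the digit property of order sequences
(cf.\ \cite{SV}); the same linear algebra underlies Poonen's bound
\cite{P}.

\begin{lemma}\label{lem:order}
Let $R\in\F_q[x]$ be a nonzero polynomial with $n$ terms and degree less
than $2^L$, and let $c\in\F_q$. In time $(qnL)^{O(1)}$ one can compute
the order $\nu$ of $R$ at $c$, as well as the coefficient of $z^j$ in
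$R(c+z)$ for any given $j<2^L$.
\end{lemma}

\begin{proof}
The case $c=0$ is trivial, so let $c\neq0$. Write
$R=\sum_{b\in S}r_bx^b$. The coefficient of $z^j$ in $R(c+z)$ is
\begin{equation}\label{eq:hasse}
 c^{-j}\sum_{b\in S}r_bc^b\binom bj ,
\end{equation}
and it is computed by repeated squaring and Lucas's theorem.

Put $u_j=\bigl(\binom bj\bigr)_{b\in S}\in\F_p^S$. Call $j\geq0$
\emph{critical} if $u_j$ is not in the span of $u_0,\dots,u_{j-1}$.
There are at most $n$ critical indices, and by \eqref{eq:hasse} the order
$\nu$ is one of them. So it suffices to list those below $2^L$.

Let $j<p^e$ and $0\leq i<p$. By Lucas's theorem, $u_{j+ip^e}$ is obtained
from $u_j$ by multiplying the coordinate $b$ by $\binom{b_e}{i}$, where
$b_e$ is the digit of $b$ at $p^e$. This linear map does not depend on
$j$. Hence, if $j$ is not critical, neither is $j+ip^e$. The critical
indices below $p^{e+1}$ are therefore among the at most $pn$ numbers
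$j+ip^e$ with $j<p^e$ critical. We run through these numbers in
increasing order, keeping those whose vector is independent of the
vectors already kept. Starting from the list $\{0\}$ for $e=0$, we finish
after at most $L$ rounds.
\end{proof}

Fix $c\in\F_q$ and write
\begin{equation}\label{eq:F}
 f(t,c+z)=z^{\nu}F(t,z),\qquad F\in\F_q[t,z],\quad F(t,0)\neq0 .
\end{equation}
Thus the roots of $f$ other than $c$ are the elements $c+z$ with
$F(t,z)=0$. The coefficient of each power of $t$ in $f$ is a polynomial
in $x$ with at most $k$ terms. So lemma \ref{lem:order} gives $\nu$, and
it gives $F$ modulo $z^n$ in time $(qk\ell hn)^{O(1)}$.

A \emph{node} is a pair $(\psi,m)$ with $m\geq0$, $\psi\in t\F_q[t]$ and
$\deg\psi\leq m$. Its disc is
\[
 B(\psi,m)=\{x\in\Kb\mid v(x-c-\psi)>m\},
\]
so that $B(\psi,m)\cap K=c+\psi+t^{m+1}\OK$. The \emph{dilatation} of $F$
at the node is the primitive polynomial $F_{\psi,m}$ defined by
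\[
 F(t,\psi+t^{m+1}X)=t^{e(\psi,m)}F_{\psi,m}(X).
\]
Each root $b\in\F_q$ of $\overline{F_{\psi,m}}$ gives a \emph{descendant}
$(\psi+bt^{m+1},m+1)$. The \emph{multiplicity} of this descendant is the
order of $\overline{F_{\psi,m}}$ at $b$. It equals the number of roots of
$f$, other than $c$, in the disc of the descendant. Generation $0$
consists of the node $(0,0)$, and generation $m+1$ consists of the
descendants of the nodes of generation $m$. For every $m$, the discs of
generation $m$ are disjoint, and they contain all the roots of $f$ in
$c+t\OK$ other than $c$.

\begin{lemma}\label{lem:tree}
\textup{(i)} $F$ has at most $h$ roots $z$ with $v(z)\geq1$, and each of
them satisfies $v(z)\leq h$.

\textup{(ii)} Each generation has at most $h$ nodes. The generations
$0,\dots,m$, together with the integers $e$ and the reduced dilatations
at their nodes, can be computed in time $(qk\ell h(m+1))^{O(1)}$.
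\end{lemma}

\begin{proof}
(i) The constant term of $F(t,tX)$ is $F(t,0)$, so
$e(0,0)\leq v(F(t,0))\leq h$. The coefficient of $X^j$ is divisible by
$t^j$, so $\deg\overline{F_{0,0}}\leq e(0,0)\leq h$. This is the first
assertion. A root $z$ with $v(z)\geq1$ divides $F(t,0)$ in the valuation
ring of $\Kb$, and this gives the second.

(ii) By (i), the multiplicities in any generation after the first add up
to at most $h$. If $b$ is a root of $\overline{F_{\psi,m}}$ of order
$\mu$, then the coefficient of $X^\mu$ in $F_{\psi,m}(b+tX)$ has
valuation $\mu$. So $e$ increases by at most $\mu\leq h$ from a node to a
descendant, and $e(\psi,m)\leq(m+1)h$ in generation $m$. It is therefore
enough to compute modulo $t^{(m+1)h+1}$. Since we substitute multiples of
$t$ for $z$, we need $F$ only modulo $z^{(m+1)h+1}$.
\end{proof}

The \emph{terminal generation} is the first generation $m\geq h$ in which
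every node has multiplicity less than $p$. It may be empty.

\begin{lemma}\label{lem:terminal}
If $w(f)<\infty$, the terminal generation exists and its index $m$ is at
most $h+w(f)$. Each of its nodes $(\psi,m)$ satisfies
$1\leq v(\psi)\leq h$, and $B(\psi,m)$ is a tame disc for $f$ that does
not contain $c$.
\end{lemma}

\begin{proof}
Let $(\psi,m)$ belong to a generation $m\geq h$. There is a root $z$ of
$F$ with $v(z-\psi)>m$. Then $v(z)\geq1$, so $v(z)\leq h\leq m$ by lemma
\ref{lem:tree}. Hence $v(\psi)=v(z)\leq h$, and $B(\psi,m)$ contains
neither $c$ nor any other element of $\F_q$. In particular the
multiplicity of the node is the number of roots of $f$ in its disc.

Put $a=c+\psi$, so that $v(a)\leq h$. If $m=h+w(f)$, then $B(\psi,m)$ is
contained in the disc $v(x-a)>v(a)+w(f)$. So it contains fewer than $p$
roots.
\end{proof}

The reciprocal polynomial $f^*=x^Df(t,1/x)$ is again of the form
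\eqref{eq:f}. Inversion permutes the discs of definition \ref{def:w}
with a given $m$, so $w(f^*)=w(f)$.

\subsection*{Proof of Theorem A (ii)}
Suppose first that the $a_i$ are distinct modulo $p$, so that $k\leq p$.
For $a\in K^\times$ we have
\[
 f(t,a+aX)=\sum_{j\geq0}X^j\sum_{i=1}^k\binom{a_i}{j}c_ia^{a_i}.
\]
Every coefficient has valuation at least $e=\min_iv(c_ia^{a_i})$. The
matrix $\bigl(\binom{a_i}{j}\bigr)$, with $1\leq i\leq k$ and
$0\leq j<k$, has determinant $\prod_{i<i'}(a_{i'}-a_i)/\prod_{j<k}j!$,
which is prime to $p$. Hence some coefficient with $j<k$ has valuation
exactly $e$. So the disc $v(x-a)>v(a)$ contains at most $k-1<p$ roots,
and $w(f)=0$.

Suppose now that $p>h$, and consider the disc $v(x-a)>v(a)+1$ with
$a\in K^\times$. After passing to $f^*$ if necessary, we may assume that
$a\in\OK$. Let $c\in\F_q$ be the residue of $a$. The disc is contained in
$\{x\mid v(x-c)\geq1\}$, so by lemma \ref{lem:tree} (i) it contains at
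most $h<p$ roots other than $c$. Thus $w(f)\leq1$. \qed

\section{Counting the roots}

In this section we prove part (i) of theorem A. By proposition
\ref{prop:thom}, what remains is to find the leading terms of the
derivatives of $f$ at the roots in a terminal disc. The next lemma
exchanges the roles of $t$ and $x$.

\begin{lemma}\label{lem:swap}
Let $g_0\in\F_q[t,x]$ be nonzero. Let $c\in\F_q$, $\beta\in\F_q^\times$
and $r\geq1$, and put $x_0=c+\beta t^r$.

\textup{(i)} Let $\xi\in K$ satisfy $g_0(t,\xi)=0$ and
$\lt(\xi-c)=\beta t^r$. Then there is a $\tau\in\Kb$ with $\lt\tau=t$ and
$g_0(\tau,x_0)=0$, such that
\[
 \lt g(\tau,x_0)=\lt g(t,\xi)\qquad\text{for every }g\in\F_q[t,x].
\]

\textup{(ii)} Let $\tau\in\Kb$ satisfy $\lt\tau=t$ and
$g_0(\tau,x_0)=0$. Then there is a $\xi\in\Kb$ with $g_0(t,\xi)=0$ and
the following property: whenever $g\in\F_q[t,x]$ and $g(\tau,x_0)$ has a
rational leading term, $g(t,\xi)$ has the same leading term.
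\end{lemma}

\begin{proof}
(i) Write $\xi=c+z(t)$, where $z(T)=\beta T^r+\cdots\in\F_q[[T]]$. The
power series $t^{-r}z(tU)-\beta$ in $U$ has coefficients in $\OK$ tending
to zero, and its reduction is $\beta(U^r-1)$. By the Weierstrass
preparation theorem, it is a unit times a monic polynomial with reduction
$U^r-1$. So it has a zero $u\in\Kb$ with $v(u-1)>0$.

Put $\tau=tu$. Then $\lt\tau=t$ and $z(\tau)=\beta t^r$. Substituting
$\tau$ for $t$ defines an $\F_q$-embedding of $K$ into the complete field
$K(\tau)$. This embedding preserves leading terms and sends $\xi$ to
$x_0$. Hence it sends $g(t,\xi)$ to $g(\tau,x_0)$ for every $g$.

(ii) Since $v(\tau)=1$, the element $\tau$ is transcendental over $\F_q$,
and $\tau\mapsto t$ defines a valuation-preserving isomorphism
$\F_q(\tau)\to\F_q(t)$. The polynomial $g_0(\tau,x)$ is nonzero, so $x_0$
is algebraic over $\F_q(\tau)$. Any two extensions of a valuation to an
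algebraic closure are conjugate. Hence the isomorphism extends to a
valuation-preserving embedding $\sigma\colon\F_q(\tau,x_0)\to\Kb$.

Put $\xi=\sigma(x_0)$, so that $\sigma(g(\tau,x_0))=g(t,\xi)$ for every
$g$. If $g(\tau,x_0)=0$, then $g(t,\xi)=0$; this applies to $g_0$. If
$\lt g(\tau,x_0)=\alpha t^N\neq0$, then
$v(g(\tau,x_0)-\alpha\tau^N)>N$, because $\lt\tau=t$. Applying $\sigma$
gives $v(g(t,\xi)-\alpha t^N)>N$.
\end{proof}

The polynomial $g_0(T,x_0)$ has small degree in $T$. Its coefficients may
be far too long to expand in powers of $t$, but we shall need only the
leading terms of certain polynomials in them.

\begin{proposition}\label{prop:res}
Let $A\subset\{0,1,\dots,D+1\}$ have $n$ elements, and let $d\geq2$. Let
$g_0,g_1,\dots,g_u$ be polynomials of the form
$\sum_{b\in A}c_b(t)x^b$, with $c_b\in\F_q[t]$ of degree at most $d$, and
suppose that $g_0\neq0$. Let $x_0=c+\beta t^r$ be as in lemma
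\ref{lem:swap}, with $r\leq d$. Then in time $(q\ell d)^{O(n+u)}$ one can
list the tuples
\begin{equation}\label{eq:tuples}
 \bigl(\lt g_1(\tau,x_0),\dots,\lt g_u(\tau,x_0)\bigr),
\end{equation}
where $\tau$ runs through those roots of $g_0(T,x_0)$ in $\Kb$ for which
all $u$ leading terms are rational.
\end{proposition}

\begin{proof}
Let $d_0\leq d$ be the degree of $g_0(T,x)$ in $T$, and let
$R_0\in\F_q[x]$ be its leading coefficient. As $x_0$ is transcendental
over $\F_q$, we have $R_0(x_0)\neq0$. If $d_0=0$ the list is empty, so
let $d_0\geq1$. Let $\tau_1,\dots,\tau_{d_0}$ be the roots of
$g_0(T,x_0)$, repeated according to multiplicity.

\emph{Step 1: a resultant.} Let $U(x;Y_0,\dots,Y_u)$ be the Sylvester
determinant, with respect to $T$, of $g_0(T,x)$ and
$Y_0+\sum_{j=1}^uY_jg_j(T,x)$. The second polynomial is given the formal
degree $d$. Then
\begin{equation}\label{eq:U}
 U(x_0;Y)=\pm R_0(x_0)^d\prod_{i=1}^{d_0}
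 \Bigl(Y_0+\sum_{j=1}^uY_j\,g_j(\tau_i,x_0)\Bigr).
\end{equation}
To compute $U$, replace each monomial $x^b$, $b\in A$, by a new variable
$y_b$. The Sylvester matrix has size at most $2d$, and its entries are
polynomials of degree at most $2$ in $n+u+1$ variables. Its determinant
has degree at most $4d$. We compute it by the division-free algorithm of
Berkowitz \cite{B}, which uses $d^{O(1)}$ ring operations, discarding all
monomials of degree greater than $4d$. Every polynomial that occurs has
$d^{O(n+u)}$ terms. We then put back $y_b=x^b$ and collect terms.

The coefficient in $U$ of each monomial in the $Y_j$ is now a polynomial
$R\in\F_q[x]$ with $d^{O(n+u)}$ terms and degree at most $2d(D+1)$. If
$R\neq0$, lemma \ref{lem:order} gives its order $\nu_R$ at $c$ and the
coefficient $\alpha_R$ of $z^{\nu_R}$ in $R(c+z)$. Then
\[
 \lt R(x_0)=\alpha_R\,\beta^{\nu_R}\,t^{r\nu_R}.
\]
So we know the leading term of every coefficient of $U(x_0;Y)$.

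\emph{Step 2: candidates.} Fix $j\geq1$. In \eqref{eq:U} put $Y_j=1$, and
put $Y_{j'}=0$ for $j'\neq0,j$. The Newton polygon of the resulting
polynomial in $Y_0$ is known from step 1. It gives the finite values
among the numbers $v(g_j(\tau_i,x_0))$. Let $N_j^\infty$ be an integer
exceeding all of them. A \emph{candidate} for $j$ is a pair
$(N_j,\alpha_j)$ of one of two kinds:
\begin{itemize}
\item $N_j$ is one of these finite values and is an integer, and
$\alpha_j\in\F_q^\times$;
\item $N_j=N_j^\infty$ and $\alpha_j=0$.
\end{itemize}
There are at most $qd$ candidates for each $j$. Every rational leading
term of an element $g_j(\tau_i,x_0)$ equals $\alpha_jt^{N_j}$ for some
candidate. Moreover, for a candidate of either kind,
\begin{equation}\label{eq:cand}
 \lt g_j(\tau_i,x_0)=\alpha_jt^{N_j}
 \iff v\bigl(t^{-N_j}g_j(\tau_i,x_0)-\alpha_j\bigr)>0 .
\end{equation}

\emph{Step 3: matching the candidates.} Choose a candidate for each $j$.
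Divide
\[
 U(x_0;Y_0,t^{-N_1}Y_1,\dots,t^{-N_u}Y_u)
\]
by the power of $t$ that makes it primitive, and let $V\in\F_q[Y]$ be the
reduction. The leading terms found in step 1 determine $V$.

Normalize each of the linear forms
$Y_0+\sum_jt^{-N_j}g_j(\tau_i,x_0)Y_j$ so that it is primitive, and let
$\Lambda_i$ be its reduction. By \eqref{eq:U} and Gauss's lemma, $V$ is a
nonzero constant times $\prod_i\Lambda_i$. The form $\Lambda_i$ is
proportional to $\Lambda=Y_0+\sum_j\alpha_jY_j$ exactly when the
right-hand side of \eqref{eq:cand} holds for all $j$. By unique
factorization in $\overline{\F}_q[Y]$, the tuple
$(\alpha_1t^{N_1},\dots,\alpha_ut^{N_u})$ occurs in \eqref{eq:tuples} if
and only if $\Lambda$ divides $V$. We test this by substituting
$Y_0=-\sum_j\alpha_jY_j$ in $V$.

There are at most $(qd)^u$ choices of candidates, and all the valuations
involved have $O(\ell+\log d)$ bits. This gives the stated running time.
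\end{proof}

\begin{proposition}\label{prop:list}
Let $(\psi,m)$ be a node of the terminal generation, let $\mu$ be its
multiplicity, and put $B=B(\psi,m)$. Let $g$ be as in theorem A. In time
$(q\ell m)^{O(k)}$ one can compute a list which contains, for each
$\xi\in\Sigma(B)\cap K$, exactly one entry
\begin{equation}\label{eq:code}
 \bigl(\lt f(\xi),\lt f'(\xi),\dots,\lt f^{(\mu)}(\xi);\ \lt g(\xi)\bigr),
\end{equation}
and which has no other entries.
\end{proposition}

\begin{proof}
Let $\lt\psi=\beta t^r$. By lemma \ref{lem:terminal},
$1\leq r\leq h\leq m$. So every $x\in B$ satisfies
$\lt(x-c)=\beta t^r$ and $\lt x=\lt(c+\psi)\neq0$. In particular, on $B$
the leading terms of $f^{(j)}$ and of $x^jf^{(j)}$ determine each other.

For each $i<\mu$ we apply proposition \ref{prop:res} with
$x_0=c+\beta t^r$ and $g_0=x^if^{(i)}$, which is nonzero by lemma
\ref{lem:disc} (i). For $g_1,\dots,g_u$ we take
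\[
 t,\quad x-c-\psi(t),\quad f,\quad xf',\quad\dots,\quad
 x^\mu f^{(\mu)},\quad g .
\]
The set $A$ consists of $0$, $1$ and the exponents of $f$ and $g$, so
$n\leq2k+2$. We may take $d=m+1$, and $u=\mu+4\leq k+3$ by proposition
\ref{prop:thom} (i). We keep the tuples whose first entry is $t$ and
whose second entry has valuation greater than $m$.

Every root of $f^{(i)}$ in $B\cap K$ gives one of the tuples kept, by
lemma \ref{lem:swap} (i). Conversely, by lemma \ref{lem:swap} (ii), each
tuple kept is the tuple of leading terms at some root $\xi\in\Kb$ of
$x^if^{(i)}$. The second entry shows that $\xi\in B$, so
$\xi\in\Sigma(B)$. All the entries are rational, so $\xi\in K$ by
proposition \ref{prop:thom} (ii).

Thus, as $i$ varies, we obtain exactly the tuples \eqref{eq:code} of the
points of $\Sigma(B)\cap K$. By proposition \ref{prop:thom} (iii),
distinct points have distinct tuples. It only remains to delete
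repetitions.
\end{proof}

\subsection*{Proof of Theorem A (i)}
We find the roots in $\F_q$, and the values of $g$ at them, by direct
evaluation.

For each $c\in\F_q$ we compute successive generations until we reach the
terminal one. Its index is at most $h+w(f)$ and it has at most $h$ nodes
(lemmas \ref{lem:tree} and \ref{lem:terminal}). As $c$ varies, the
terminal discs are disjoint, they avoid $\F_q$, and they contain all the
roots of $f$ in $\OK\smallsetminus\F_q$. We apply proposition
\ref{prop:list} to each of them. The roots of $f$ in $B\cap K$ correspond
bijectively to the entries \eqref{eq:code} that begin with $0$, and such
an entry ends with $\lt g(\xi)$.

The roots $\xi\in K\smallsetminus\OK$ are the inverses of the nonzero
roots $\eta\in t\OK$ of $f^*$. We find these in the same way, using
$f^*$, $g^*=x^Dg(t,1/x)$ and $c=0$. If $\eta$ lies in the disc of the
terminal node $(\psi,m)$, then
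$\lt g(\xi)=(\lt\psi)^{-D}\lt g^*(\eta)$.

In all, proposition \ref{prop:list} is used at most $(q+1)h$ times. So
the total time is bounded by \eqref{eq:time}. \qed

\section{The local zeta function}

In this section we prove theorem B. We first describe $v(f)$ on the
$K$-points of a tame disc, in the manner of Cohen's cell decomposition
\cite{C}.

\begin{lemma}\label{lem:cell}
Let $B$ be a tame disc for $f$ containing $\mu$ roots, and put
$C=\Sigma(B)\cap K$. Then $C$ is not empty. Let
$x\in(B\cap K)\smallsetminus C$, let $\gamma$ be a point of $C$ nearest
to $x$, and put $n=v(x-\gamma)$. Then
\[
 v(f(x))=\varphi_\gamma(n):=
 \min_{0\leq j\leq\mu}\bigl(v(f^{(j)}(\gamma))+jn\bigr).
\]
\end{lemma}

\begin{proof}
The polynomial $f^{(\mu-1)}$ has exactly one root in $B$, and this root
belongs to $C$ by lemma \ref{lem:fixed}.

Write $f(\gamma+t^nX)=\lambda G(X)$ as in \eqref{eq:dil}. The closed disc
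$v(y-\gamma)\geq n$ is contained in $B$, so $\deg\overline G\leq\mu$.
For $j\leq\mu<p$, the coefficient of $X^j$ in $\lambda G$ is
$f^{(j)}(\gamma)t^{jn}/j!$. Hence $v(\lambda)=\varphi_\gamma(n)$.

It remains to see that $\overline G$ does not vanish at the residue of
$(x-\gamma)/t^n$. Suppose that it vanishes there to order $\mu'\geq1$.
Then the open disc $v(y-x)>n$ contains exactly $\mu'\leq\mu$ roots of
$f$, and hence exactly one root of $f^{(\mu'-1)}$. By lemma
\ref{lem:fixed}, this root belongs to $C$. It is nearer to $x$ than
$\gamma$ is, a contradiction.
\end{proof}

\begin{proposition}\label{prop:int}
Let $(\psi,m)$ be a node of the terminal generation, and put
$B=B(\psi,m)$. In time $(q\ell m)^{O(k)}$ one can write
$\int_{B\cap K}|f|^s\,|dx|$ as a sum of terms of the forms in theorem B.
\end{proposition}

\begin{proof}
Let $C=\Sigma(B)\cap K=\{\gamma_1,\dots,\gamma_N\}$, where $N\leq k^2$.
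Proposition \ref{prop:list} gives the functions $\varphi_{\gamma_i}$.
Together with \eqref{eq:dist}, it also gives all the numbers
$v(\gamma_i-\gamma_l)$. For $n>m$ put
\[
 E_{i,n}=\left\{x\in K\ \middle|\
 \begin{array}{l}
 v(x-\gamma_i)=n,\\
 v(x-\gamma_l)<n\ \text{ for }l<i,\\
 v(x-\gamma_l)\leq n\ \text{ for }l>i
 \end{array}\right\}.
\]
These sets partition $(B\cap K)\smallsetminus C$, and by lemma
\ref{lem:cell} we have $v(f)=\varphi_{\gamma_i}(n)$ on $E_{i,n}$.

If $v(\gamma_l-\gamma_i)\geq n$ for some $l<i$, then $E_{i,n}$ is empty.
Otherwise it is the union of those classes modulo $t^{n+1}$ in
$\gamma_i+t^n\OK$ that do not meet $C$. So its measure is
$\epsilon_{i,n}q^{-n-1}$, where the integer $\epsilon_{i,n}$ is
determined by comparing $n$ and $n+1$ with the numbers
$v(\gamma_l-\gamma_{l'})$. Thus
\begin{equation}\label{eq:cells}
 \int_{B\cap K}|f|^s\,|dx|
 =\sum_{i=1}^N\sum_{n>m}\epsilon_{i,n}\,q^{-n-1-\varphi_{\gamma_i}(n)s}.
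\end{equation}

For each $i$, we can cut the range $n>m$ into $k^{O(1)}$ intervals of
integers, on each of which $\epsilon_{i,n}$ is a constant $\epsilon$ and
$\varphi_{\gamma_i}(n)=e+jn$ with $e$ and $j$ fixed. The interval
$n'\leq n<n''$ contributes
\[
 \epsilon\,q^{-1-es}\,
 \frac{q^{-n'(1+js)}-q^{-n''(1+js)}}{1-q^{-1-js}},
\]
where the second term of the numerator is omitted if $n''=\infty$.
\end{proof}

\subsection*{Proof of Theorem B}
We integrate separately over each class $c+t\OK$, $c\in\F_q$, with the
notation of \eqref{eq:F}. This class is the set of $K$-points of the disc
of the node $(0,0)$.

Let $(\psi,m)$ be a node of a generation before the terminal one. The set
$B(\psi,m)\cap K$ is the disjoint union of the classes
$c+\psi_b+t^{m+2}\OK$, where $\psi_b=\psi+bt^{m+1}$ and $b\in\F_q$. If
$b$ is a root of $\overline{F_{\psi,m}}$, the class is the set of
$K$-points of the disc of a descendant. If not, then
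$v(f(x))=e(\psi,m)+\nu\,v(x-c)$ on the class, and the integral of $|f|^s$
over it is
\[
 q^{-e(\psi,m)s}\cdot
 \begin{cases}
  q^{-(m+2)-\nu v(\psi_b)s}, & \text{if }\psi_b\neq0,\\[4pt]
  \dfrac{(1-q^{-1})\,q^{-(m+2)(1+\nu s)}}{1-q^{-1-\nu s}},
   & \text{if }\psi_b=0.
 \end{cases}
\]
By iteration, $Z(s,f)$ is the sum of at most $q^2h(h+w(f))$ terms of this
kind and of the integrals over the at most $qh$ terminal discs. The
former are given by lemma \ref{lem:tree}, and the latter by proposition
\ref{prop:int}. \qed

\section{Congruences}

The proof of theorem B determines all the values of $v(f)$ on $\OK$. It
therefore applies to congruences whose modulus is too long to be written
out.

\begin{corollary}
Let $f$ be as in \eqref{eq:f}, and suppose that $p$ divides no difference
of two of its exponents, or that $p>h$. Then $\sup_{x\in\OK}v(f(x))$ can
be computed in time $(q\ell h)^{O(k)}$. In particular, for fixed $q$ and
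$k$, the solvability in $\OK$ of $f(t,x)\equiv0\pmod{t^N}$, with $N$
given in binary, can be decided in polynomial time.
\end{corollary}

\begin{proof}
We have $w(f)\leq1$ by theorem A (ii). The proof of theorem A (i) decides
whether $f$ has a root in $\OK$, in which case the supremum is infinite.

Suppose that it has none. Then $\nu=0$ for every $c$. Apart from finitely
many points, $\OK$ is the union of the sets $E_{i,n}$ and of the classes,
found in the proof of theorem B, on which $v(f)=e(\psi,m)$. The omitted
points do not matter, since $v(f)$ is locally constant. Each
$\varphi_{\gamma_i}$ is nondecreasing and eventually constant. Hence the
supremum is the largest of the values $e(\psi,m)$ on those classes and of
the final values of the $\varphi_{\gamma_i}$ on the intervals with
$\epsilon\neq0$.
\end{proof}

\section{Examples}

\begin{example}\label{ex:1}
Let $p$ be odd, $D\geq5$ and $\alpha\in\F_q^\times$, and consider the
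tetranomial
\[
 f=(x-t)^2-\alpha x^D .
\]
Here $h=2<p$. For $c=0$, the terminal generation consists of the node
$(t,2)$, which has multiplicity $2$. We take $x_0=t$. The polynomial
$f(T,x_0)=(t-T)^2-\alpha t^D$ has the roots
$\tau=t\mp(\alpha t^D)^{1/2}$, and at them
\[
 f'(\tau,x_0)=\pm2(\alpha t^D)^{1/2}-\alpha Dt^{D-1}.
\]
These two elements have rational leading terms exactly when $D$ is even
and $\alpha$ is a square. In that case $f$ has two roots in $t\OK$, and
by \eqref{eq:dist} their difference has valuation $D/2$. Otherwise it has
none. Dilatations alone would need about $D/2$ generations to tell these
cases apart.

Suppose that $D$ is odd, and put $n_0=(D+1)/2$. Then $C$ consists of the
root $\gamma$ of $f'$ in $B(t,2)$. We have $\lt f(\gamma)=-\alpha t^D$
and $\lt f''(\gamma)=2$, so $\varphi_\gamma(n)=\min\{D,2n\}$. Formula
\eqref{eq:cells} gives
\[
 \int_{t+t^3\OK}|f|^s\,|dx|
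 =(1-q^{-1})\,\frac{q^{-3(1+2s)}-q^{-n_0(1+2s)}}{1-q^{-1-2s}}
 +q^{-n_0-Ds}.
\]
\end{example}

\begin{example}\label{ex:2}
Exponentially close roots also occur among the units, where no term of
$f$ is exponentially small. Let $p$ be odd, let $Q\geq5$ be a power of
$p$, and put
\[
 f=(x-1-t)^2-t\,(x^Q-1).
\]
Again $k=4$ and $h=2<p$. For $c=1$, the node $(t,2)$ is terminal, and
$x_0=1+t$. Since $x^Q-1$ has order $Q$ at $1$, we get
$f(T,x_0)=(t-T)^2-Tt^Q$. Both roots $\tau$ of this polynomial have
leading term $t$, and
\[
 \lt f'(\tau,x_0)=\lt\bigl(2(t-\tau)\bigr)=\pm2t^{(Q+1)/2}.
\]
So $f$ has two roots in $1+t+t^3\OK$, and their difference has valuation
$(Q+1)/2$.
\end{example}

\begin{example}\label{ex:3}
The wild depth can be exponentially large. Let $f=x^p-t^p-x^D$, with
$D>p$. The reduction of $t^{-p}f(t,tX)$ is $(X-1)^p$, so $f$ has $p$
roots with leading term $t$. Each of them satisfies $(x-t)^p=x^D$, and
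hence $v(x-t)=D/p$. Therefore $w(f)\geq D/p-1$, and for this family the
bound \eqref{eq:time} is not polynomial. We do not know whether $w(f)$
can be removed from \eqref{eq:time}.
\end{example}

\end{document}
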